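\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Termination of flips for isotrivial surface fibrations}
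\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,B)$ be a klt pair of any dimension and let $X\to S$ be an isotrivial
fibration in regular surfaces. We prove that every sequence of
$(K_X+B)$-flips over $S$ terminates, unless the resolved fiber $F$ is rational and
carries a nef, non-semiample Cartier divisor $D$ with
$D^2=K_F\cdot D=B\cdot D=0$. No positivity is required of $B$ or of
$\pm(K_X+B)$, and no condition is placed on irrational nef classes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The minimal model program simplifies a variety by divisorial contractions and
flips. A divisorial contraction lowers the Picard number, so only finitely many
can occur. No such count is known for flips.

\begin{conjecture}[Termination of flips]\label{conj}
Let $(X,B)$ be a $\qq$-factorial klt pair, projective over a variety $S$. There
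is no infinite sequence of $(K_X+B)$-flips over $S$.
\end{conjecture}

For threefolds this is due to Shokurov and Kawamata \cite{Kaw92}. For fourfolds,
see \cite{AHK07} and the recent preprint \cite{OAI26}. In higher dimensions,
\cite{BCHM10} proves termination with scaling when $B$ or $K_X+B$ is big. Under
the same hypothesis, Han, Qi, and Zhuang bounded local volumes and Cartier indices
along an arbitrary MMP \cite{HQZ25}, and Hashizume then proved that every MMP
terminates \cite{Has26}.

Shokurov reduced Conjecture~\ref{conj} to two properties of minimal log
discrepancies: lower semicontinuity and the ascending chain condition
\cite{Sho04}. Landi has proved the first \cite{Lan26}. The second is not needed
if the Cartier indices stay bounded. The bound of \cite{HQZ25} uses one big linear
system whose singularities remain under control on all models. Without bigness
there is no evident choice of such a system, and the nef cones of the successive
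models could approach the boundary of the pseudo-effective cone, even along an
irrational ray.

We study this problem when $\dim X-\dim S=2$ and $\dim S$ is arbitrary. The
generic fiber may then be a rational surface with infinitely many negative curves
and no klt Calabi--Yau structure. Our results concern the following fibrations.

\begin{definition}\label{def:modelled}
Let $\pi\colon X\to S$ be a contraction of normal projective varieties of
relative dimension two, with generic fiber $X_\eta$. A pair $(X,B)$ is
\emph{modelled over $S$} on a smooth complex projective surface $F$ if there are a
finite extension $k$ of $\cc(S)$ and a birational map of $k$-surfaces
$X_\eta\otimes k\dashrightarrow F_k$ that contracts only curves lying over
$\Supp B$.
\end{definition}

Suppose that $\pi$ is isotrivial, that is, $X_\eta$ becomes constant after a
finite extension. Then $(X,B)$ is modelled on a resolution of the general fiber,
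whatever $B$ is. The definition also allows moving points to be blown up, provided
their exceptional divisors appear in $B$. Nothing is assumed about the special
fibers of $\pi$ or their dimensions. Restriction to the generic fiber gives a
linear map $r\colon N^1(X/S)\to N^1(F)$, described in Section~\ref{subsec:r}.

\begin{theorem}\label{thm:main}
Let $(X,B)$ be a projective $\qq$-factorial klt pair with rational boundary,
modelled over $S$ on a surface $F$ with $H^1(F,\cO_F)=0$. Suppose that
\[
X=X_0\dashrightarrow X_1\dashrightarrow X_2\dashrightarrow\cdots
\]
is an infinite sequence of $(K_X+B)$-flips over $S$. Then the cones
$r(\Nef(X_i/S))$ converge to the ray spanned by a nef, non-semiample Cartier
divisor $D$ on $F$ with
\[
D^2=K_F\cdot D=r(B)\cdot D=0 .
\]
\end{theorem}

In particular, these cones never accumulate at an irrational ray. We obtain
termination in the following cases.

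\begin{corollary}\label{cor:main}
Let $(X,B)$, $S$, and $F$ be as in the first sentence of
Theorem~\ref{thm:main}. Conjecture~\ref{conj} holds for $(X,B)$ over $S$ if one of
the following conditions is satisfied:
\begin{enumerate}
\item $F$ is not rational;
\item $F$ is the blow-up of $\pp^2$ at any number of distinct torsion points of a
smooth cubic, the origin being a flex; or
\item no nonzero integral class of square zero on $F$ is orthogonal to $K_F$ and to
$r(B_j)$ for every component $B_j$ of $B$.
\end{enumerate}
\end{corollary}

If at least ten points are blown up in (2), then the strict transform of the cubic
is the only effective $\qq$-divisor numerically equivalent to $-K_F$. Thus $K_F$ is
not pseudo-effective, $-K_F$ is not big, and $F$ underlies no klt Calabi--Yau pair.

We stress that we do not settle Conjecture~\ref{conj} in relative dimension two. We
do not treat irregular fibers, families that are not modelled on a fixed surface,
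or the exceptional case of Theorem~\ref{thm:main}. The last of these is discussed
in Section~\ref{sec:addendum}.

The proof replaces the fixed linear system of \cite{HQZ25} by one that changes with
the model. It has four steps:
\begin{enumerate}
\item show that it is enough to bound the Cartier index along a subsequence;
\item remove disjoint horoballs from the nef cone of $F$, and bound the
multiplicities of effective divisors in the remaining normalized classes;
\item transfer linear systems from $F$ to the local rings of $X_i$, with a loss
controlled by finitely many fixed divisors; and
\item show that the nef cones either leave the horoballs infinitely often or converge
to the center of one, and treat a semiample center by a second transfer along
its fibration.
\end{enumerate}
Step 1 is Shokurov's argument and is carried out in Section~\ref{subsec:index}.
Steps 2, 3, and 4 occupy Sections~\ref{sec:surface}, \ref{sec:tame}, and
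\ref{sec:termination}. Sorting nef cones by their restriction to the generic fiber,
with those near a fibration handled separately, is a technique from work on the
relative cone conjecture \cite{Kaw97,MS24}. The hyperbolic picture of the nef cone
of a surface is used in \cite{Tot10}. We use neither the cone conjecture nor any
automorphism of $F$. Compactness comes instead from the reduction theory of lattices.

\section{Preliminaries}

This section collects the outside results that we need and carries out Step 1.
Varieties are defined over $\cc$ unless another field is named. We follow the
terminology of \cite{KM98}.

\subsection{Valuations and local volumes}
Here we fix conventions for valuations and state the bound on Cartier indices.

A \emph{divisorial valuation} is a positive multiple of $\ord_E$ for a prime divisor
$E$ over the variety. Log discrepancies $A_{X,B}$ are extended homogeneously. For a
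divisorial valuation $w$ of a finite extension of $\cc(X)$, we write $A_{X,B}(w)$
for the log discrepancy of its restriction. This equals the log discrepancy of $w$
for the crepant pull-back of $(X,B)$.

Let $M$ be smooth and let $G\geq 0$ be a $\qq$-divisor of multiplicity at most $\mu$
at the generic point of the center of $w$. By \cite[Proposition 9.5.13]{Laz04},
\begin{equation}\label{eq:skoda}
w(G)\leq \mu\, A_M(w).
\end{equation}

Let $y$ be a closed point of a normal $n$-fold $Y$, and let $v$ be a divisorial
valuation centered at $y$. Put $\mathfrak a_t=\{g\in\cO_{Y,y}: v(g)\geq t\}$ and
write $e$ for the Hilbert--Samuel multiplicity. By \cite{LM09},
\[
\vol_Y(v):=\lim_{t\to\infty}\frac{\dim \cO_{Y,y}/\mathfrak a_t}{t^n/n!}
=\lim_{t\to\infty}\frac{e(\mathfrak a_t)}{t^n}.
\]
Let $Y'\to Y$ be a finite cover of degree $\delta$ by a normal variety, and let $v'$
extend $v$, with center $y'$. The ideal $\mathfrak a_t\cO_{Y',y'}$ lies in the
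corresponding valuation ideal of $v'$ and has multiplicity at most
$\delta\, e(\mathfrak a_t)$. Hence
\begin{equation}\label{eq:cover}
\vol_{Y'}(v')\leq\delta\vol_Y(v).
\end{equation}

The local volume of a klt singularity can be computed with divisorial valuations
\cite{LX20}. Together with \cite[Corollary 1.4]{XZ21}, this gives the following.

\begin{theorem}\label{thm:XZ}
Let $y$ be a closed point of a klt $n$-fold $Y$. Suppose that
$A_Y(v)^n\vol_Y(v)\geq c>0$ for every divisorial valuation $v$ centered at $y$. Then
every $\qq$-Cartier Weil divisor has Cartier index at most $n^n/c$ at $y$.
\end{theorem}

\subsection{Flips of bounded index}\label{subsec:index}
Here we check that the argument of \cite{Sho04} needs a bound on the index only along
a subsequence. We use Landi's theorem in the following form.

\begin{theorem}[{\cite{Lan26}}]\label{thm:lsc}
For a klt pair $(Y,B_Y)$ with rational boundary, the function
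$y\mapsto\mld_y(Y,B_Y)$ on closed points is lower semicontinuous. In particular, it
is at most $\dim Y$.
\end{theorem}

We also recall from \cite{Amb99} that a general closed point $y$ of a proper
subvariety $V$, with generic point $\eta_V$, satisfies
\begin{equation}\label{eq:ambro}
\mld_y(Y,B_Y)=\mld_{\eta_V}(Y,B_Y)+\dim V .
\end{equation}

\begin{proposition}\label{prop:index}
Let $(X_i,B_{X_i})$ be an infinite sequence of flips of projective klt pairs with
rational boundary. For each $N>0$, the divisor $N(K_{X_i}+B_{X_i})$ is Cartier for
only finitely many $i$.
\end{proposition}

\begin{proof}
Suppose otherwise, and let $Y_0,Y_1,\dots$ be the models on which it is Cartier. The
points of $Y_j$ that avoid every flipping locus on the way to $Y_{j+1}$ form an open
set, which embeds in $Y_{j+1}$. Let $Z_j\subset Y_j$ and $Z_j^+\subset Y_{j+1}$ be its
complements. A divisor has center in $Z_j$ if and only if it has center in $Z_j^+$.
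In that case its log discrepancy increases strictly \cite[Lemma 3.38]{KM98}.

Let $a_j$ be the least log discrepancy, for the pair on $Y_j$, of a divisor with center
in $Z_j$. These numbers lie in the finite set $\frac1N\zz\cap(0,\dim Y_0]$. After
dropping finitely many terms, we find $a$ and $e$ such that $a_j\geq a$ for all $j$
and such that, for infinitely many $j$, the value $a$ is attained by a divisor whose
center in $Z_j$ has dimension $e$.

Let $W_j\subset Y_j$ be the set of closed points with $\mld\leq a+e$. It is closed by
Theorem~\ref{thm:lsc}, and $W_j\setminus Z_j\cong W_{j+1}\setminus Z_j^+$. Divisors
centered in $Z_j$ have log discrepancy at least $a$ on $Y_j$. Those centered in $Z_j^+$
have log discrepancy greater than $a$ on $Y_{j+1}$. By \eqref{eq:ambro},
\[
\dim (W_j\cap Z_j)\leq e\qquad\text{and}\qquad \dim(W_{j+1}\cap Z_j^+)<e ,
\]
and the first inequality is an equality for infinitely many $j$.

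For a reduced scheme $W$, let $\rho_e(W)$ be the dimension of the span of its
$e$-dimensional subvarieties in the Borel--Moore homology $H^{BM}_{2e}(W,\qq)$. The
localization sequence gives
\[
\rho_e(W_j)\geq\rho_e(W_j\setminus Z_j)=\rho_e(W_{j+1}).
\]
The inequality is strict when $\dim(W_j\cap Z_j)=e$, because a subvariety of the
projective scheme $W_j$ has nonzero class. This cannot happen infinitely often.
\end{proof}

\subsection{Restriction to the fiber}\label{subsec:r}
Here we define the map $r$ and describe the images of the nef cones.

Let $(X,B)$ be a $\qq$-factorial pair modelled over $S$ on $F$, with
$H^1(F,\cO_F)=0$. Then $\Pic(F_k)=\Pic(F)$, and numerical and $\qq$-linear equivalence
agree on $F$. Given a $\qq$-divisor on $X$, pull it back to a common resolution of
$X_\eta\otimes k$ and $F_k$, and push it forward to $F_k$. This defines
\[
r\colon N^1(X/S)\to N^1(F).
\]
The map $r$ preserves nefness and bigness.

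A flip over $S$ is an isomorphism on the generic fiber, since a small contraction of
normal surfaces is an isomorphism. Strict transform identifies the spaces
$N^1(X_i/S)$ compatibly with $r$. Put
\[
\mathcal N_i=\{P\in r(\Nef(X_i/S)) : P^2>0\}.
\]
This set is convex, and the images of ample $\qq$-divisors on $X_i$ are dense in it. An
ample divisor on the base of the $i$-th flipping contraction gives a point of
$\mathcal N_i\cap\mathcal N_{i+1}$. Hence $\bigcup_{i\geq i_0}\mathcal N_i$ is connected
for every $i_0$.

\section{Nef classes on the fiber}\label{sec:surface}

This section is about a fixed smooth projective surface $F$ with $H^1(F,\cO_F)=0$. We
write $K=K_F$, and $\Lambda\subset N^1(F)$ for the lattice of integral classes. For
$Q\in N^1(F)$, let $\mu(Q)$ be the supremum of the multiplicities, at points of $F$, of
effective $\rr$-divisors in the class $Q$. Intersecting with a very ample divisor shows
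that $\mu$ is bounded on bounded sets of effective classes. We need bounds on certain
unbounded sets.

\begin{lemma}\label{lem:semiample}
Let $D\not\equiv0$ be a nef Cartier divisor with $D^2=0$. If $h^0(mD)\geq2$ for some
$m>0$, then $D$ is semiample. This is the case if $K\cdot D<0$.
\end{lemma}

\begin{proof}
The moving part of $|mD|$ is orthogonal to $D$. By the Hodge index theorem it is
proportional to $D$ and has square zero, so it has no base points. The last assertion
follows from Riemann--Roch.
\end{proof}

\begin{definition}
For a nef and big class $P$, put $|P|=\max\{\sqrt{P^2},\,|K\cdot P|\}$. A \emph{cusp} is a
primitive nef class $D\in\Lambda$ with $D^2=0$ and $K\cdot D\leq0$. Its \emph{horoball} of
size $\epsilon>0$ is
\[
\cH_\epsilon(D)=\{P\text{ nef and big}: P\cdot D<\epsilon|P|\}.
\]
\end{definition}

\begin{lemma}\label{lem:disjoint}
There is an $\epsilon_0>0$ such that the horoballs $\cH_{\epsilon_0}(D)$ are pairwise
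disjoint.
\end{lemma}

\begin{proof}
Let $D\neq D'$ be cusps and let $P$ be nef and big. The class $L=D+D'$ is nef, with
$L^2\geq2$ and $K\cdot L\leq0$. The Hodge index theorem gives $\sqrt{P^2}\leq P\cdot L$.

By Kawamata--Viehweg vanishing, $h^0(K+jL)$ is a quadratic polynomial in $j\geq1$. It is
therefore nonzero for some $j\leq3$, and so $-K\cdot P\leq3P\cdot L$.

Fix $c\geq3$ with $2c^2+K^2>0$. Then $cL-K$ has positive square and positive intersection
with $L$, so it is big. Hence $K\cdot P\leq cP\cdot L$.

Altogether $|P|\leq c(P\cdot D+P\cdot D')$, and we may take $\epsilon_0=1/(2c)$.
\end{proof}

The next proposition handles the complement of the horoballs. This region need not be
compact modulo scaling.

\begin{proposition}\label{prop:thick}
For every $\epsilon>0$ there are an integer $t>0$ and a constant $C$ with the following
property. If $P$ is nef and big, $1\leq|P|\leq2$, and $P$ lies in no horoball
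$\cH_\epsilon(D)$, then
\[
\vol(K+tP)\geq1,\qquad \mu(P)\leq C,\qquad \mu(K+tP)\leq C .
\]
\end{proposition}

\begin{proof}
The letter $C$ denotes positive constants that depend only on $F$ and $\epsilon$.

\medskip\noindent\textit{Step 1: We choose $t$.}

We claim that $K\cdot P\geq1$ or $P^2\geq1/C$. This is clear unless $K\cdot P\leq-1$. In that
case put $s=1/(2P^2)$. Then $(K+sP)\cdot P<0$, so $K+sP$ is not pseudo-effective. Since $P$ is
nef, a $(K+sP)$-MMP is a $K$-MMP, and it ends with $\pp^2$ or a ruled surface. Pulling back a
line or a fiber gives a nef class $\Gamma\in\Lambda$ with
\[
\Gamma^2\in\{0,1\},\qquad K\cdot\Gamma=-2-\Gamma^2,\qquad (K+sP)\cdot\Gamma<0 .
\]
Thus $P\cdot\Gamma<6P^2$. If $\Gamma^2=1$, the Hodge index theorem gives $P^2>1/36$. If
$\Gamma^2=0$, then $\Gamma$ is a multiple of a cusp, so $6P^2>\epsilon$. This proves the claim.

We can therefore choose $t$, independently of $P$, so that $(K+tP)^2\geq1$ and
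$(K+tP)\cdot P>0$. Then $K+tP$ is big, of volume at least one.

\medskip\noindent\textit{Step 2: We define a Euclidean norm adapted to $P$.}

A $(K+tP)$-MMP contracts $(-1)$-curves and gives
\[
K+tP=h+\sum c_je_j ,
\]
where $h$ is nef and the $e_j$ are the total transforms of the contracted curves. The $e_j$ are
orthogonal to $h$ and to one another, and $e_j^2=K\cdot e_j=-1$. Hence
$c_j=1-tP\cdot e_j\in(0,1]$. There are fewer than $\rho(F)$ terms, so
\[
1\leq h^2\leq C,\qquad 0\leq h\cdot P\leq C,\qquad |h\cdot K|\leq C .
\]
Define
\[
\|x\|^2=\frac{2(h\cdot x)^2}{h^2}-x^2 .
\]
This form is obtained from the intersection form by changing its sign on $h^\perp$. It is thus
positive definite, it satisfies $|x\cdot x'|\leq\|x\|\|x'\|$, and the covolume of $\Lambda$ does
not depend on $P$. The norms of $h$, $P$, and $K$ are at most $C$.

For an irreducible curve $\Gamma$, adjunction gives $-\Gamma^2\leq2+\|K\|\|\Gamma\|$. Substituting
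this in the definition of the norm, we get
\begin{equation}\label{eq:curves}
\|\Gamma\|\leq C(1+h\cdot\Gamma).
\end{equation}

\medskip\noindent\textit{Step 3: Every nonzero vector of $\Lambda$ has norm at least $1/C$.}

Let $D\in\Lambda$ be primitive with $\|D\|<\delta$, where $\delta$ is small in terms of $F$ and
$\epsilon$. The integers $D^2$ and $K\cdot D$ have absolute value less than one, so they vanish. After
changing sign we have $h\cdot D>0$, and then $D$ is pseudo-effective.

Suppose that $D\cdot\Gamma<0$ for an irreducible curve $\Gamma$. Then $\Gamma^2<0$, and
$D-\lambda\Gamma$ is pseudo-effective for $\lambda=(D\cdot\Gamma)/\Gamma^2$. Since
$|D\cdot\Gamma|\geq1$, we have $\|\Gamma\|>1/\delta$. For small $\delta$, adjunction gives
$\lambda\geq1/(C\|\Gamma\|)$, and \eqref{eq:curves} gives $h\cdot\Gamma\geq\|\Gamma\|/C$. Therefore
\[
\|h\|\delta> h\cdot D\geq\lambda\,h\cdot\Gamma\geq1/C ,
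\]
which is false for small $\delta$. So $D$ is nef, and hence a cusp. But
$P\cdot D\leq\|P\|\delta<\epsilon$, against our hypothesis on $P$.

\medskip\noindent\textit{Step 4: We bound the multiplicities.}

The covolume of $\Lambda$ is fixed and its minimum is bounded below. By Minkowski reduction,
$\Lambda$ has a basis in which $\|\cdot\|$ agrees with the standard norm up to a factor $C$.

Let $\Sigma\subset\Lambda$ be the set of classes of irreducible curves $\Gamma$ with
$h\cdot\Gamma<1$. By \eqref{eq:curves}, their coordinates are bounded by $C$. As a subset of
$\zz^{\rho(F)}$, the set $\Sigma$ is thus one of finitely many possibilities, independent of $P$. An
ample class is positive on $\Sigma$, so the convex hull of $\Sigma$ misses the origin. It follows that
every point of this convex hull has norm at least $1/C$.

Let $G=\sum d_j\Gamma_j$ be effective, in the class $P$ or $K+tP$. By \eqref{eq:curves},
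\[
\sum_{h\cdot\Gamma_j\geq1}d_j\|\Gamma_j\|\leq C\,h\cdot G\leq C .
\]
The sum of the other terms of $G$ therefore has norm at most $C$. By the previous paragraph, the sum
of their coefficients is at most $C$. Hence $\sum_jd_j\|\Gamma_j\|\leq C$.

If $\Gamma_j$ has multiplicity $m$ at some point, then $m(m-1)\leq\Gamma_j^2+K\cdot\Gamma_j+2$. With
Step 3, this gives $m\leq C\|\Gamma_j\|$. So $G$ has multiplicity at most $C$ everywhere.
\end{proof}

We end the section with the estimates needed near a semiample cusp.

\begin{lemma}\label{lem:cusp}
Let $\varphi\colon F\to\pp^1$ be a contraction whose fiber class $f$ satisfies $K\cdot f\leq0$. There
is a constant $C$, depending on $\varphi$, such that:
\begin{enumerate}
\item if $P$ is nef and $P\cdot f=1$, then $|K\cdot P|\leq C(1+P^2)$;
\item if $Q$ is $\varphi$-nef, $Q\cdot f=1$, and $Q^2\geq1$, then $\mu(Q)\leq CQ^2$.
\end{enumerate}
\end{lemma}

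\begin{proof}
If $K\cdot f=0$, the canonical bundle formula shows that $K$ is $\qq$-linearly equivalent to a
vertical divisor. Thus $cf\pm K$ are effective classes for large $c$, and (1) follows.

If $K\cdot f=-2$, then $f^\perp$ is spanned by components of fibers. The class $x=K+2P$ lies in
$f^\perp$ and has bounded degree on each such component. By Zariski's lemma, $x$ is bounded modulo
$\rr f$. So $x^2=K^2+4K\cdot P+4P^2$ is bounded, which gives (1). In this case $cf-K$ is big for large
$c$.

In both cases $cf-K$ is effective for large $c$, so it is negative on only finitely many curves. After
increasing $c$, we have $K\cdot\Gamma\leq c\,f\cdot\Gamma$ for every horizontal irreducible curve $\Gamma$.
Hence $\Gamma^2\geq-(c+2)f\cdot\Gamma$ for these curves.

For (2), let $G\equiv Q$ be effective, with horizontal part $G_h$ and vertical part $G_v$. Since
$G_h\cdot f=1$, the multiplicities of $G_h$ are at most one, and $G_h^2\geq-(c+2)$. Write
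\[
G_v=\sum_p s_p\varphi^*p+Z,
\]
where $s_p\geq0$, $Z\geq0$, and $Z$ contains no whole fiber in its support. The degree of $Z$ on any fiber
component lies in $[-1,1]$. By Zariski's lemma, its coefficients are bounded. Therefore
\[
Q^2=G_h^2+2G_h\cdot G_v+Z^2\geq2\sum_p s_p-C ,
\]
and the multiplicities of $G_v$ are at most $CQ^2$.
\end{proof}

\section{Tame classes}\label{sec:tame}

In this section, we turn linear systems on $F$ into regular functions on the models of the MMP.
Throughout, $(X,B)$, $S$, $F$, and the $X_i$ are as in Theorem~\ref{thm:main}, and $n=\dim X$.

\begin{notation}
Let $\widetilde S\to S$ be a smooth projective model of the field $k$, and put $M=F\times\widetilde S$.
Then $\cc(M)$ is a finite extension of $\cc(X)$. Let $X'$ be the normalization of $X$ in $\cc(M)$. Fix a
nonzero rational top form $\omega$ on $\widetilde S$.

Only finitely many prime divisors of $X'$ are exceptional over $M$. By Definition~\ref{def:modelled},
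each is vertical over $S$ or lies over $\Supp B$. The ramification divisors of $X'\to X$ are vertical over
$S$. We can therefore fix an effective Cartier divisor $\Delta$ on $S$ such that the finite set
\[
\mathcal W=\{\text{prime divisors of $X'$ lying over }\Supp(B+\pi^*\Delta)\}
\]
contains all these divisors, and such that $\Delta$ contains the image of the support of
$\operatorname{div}\omega$.

Now let $Y=X_i$ for some $i$, with boundary $B_Y$. Its normalization $Y'$ in $\cc(M)$ is isomorphic to $X'$
in codimension one. Let $y\in Y$ be a closed point and let $v$ be a divisorial valuation centered at $y$.
Extend it to $\cc(M)$, keep the name $v$, and let $y'\in Y'$ be its center. Put $A=A_Y(v)$, the log
discrepancy without boundary.

The letter $C$ denotes positive constants that do not depend on $i$, $y$, $v$, or the classes under
discussion. Line bundles on $F$ and $\widetilde S$ are tacitly pulled back to $M$. The valuation of a
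rational section is computed with a local generator at the center of the valuation on $M$.
\end{notation}

\begin{lemma}\label{lem:compare}
We have $A_M(v)\leq CA$ and $v(B_Y)+v(\Delta)\leq CA$.
\end{lemma}

\begin{proof}
Flips do not decrease log discrepancies, so
\[
0<A_{X,B}(v)\leq A_{Y,B_Y}(v)=A-v(B_Y).
\]
Let $E$ be a fixed $\qq$-divisor on a common resolution of $X'$ and $M$. It is bounded above by the
pull-back of an effective Cartier divisor on $X$. Since $(X,B)$ is klt, we get $v(E)\leq CA_{X,B}(v)$.
Apply this to the pull-back of $\Delta$, and to the difference of the pull-backs of $K_X+B$ and $K_M$.
\end{proof}

\begin{definition}
A rational class $Q\in N^1(F)$ is \emph{$c$-tame} if, for some sufficiently divisible $m>0$, there is a
nonzero rational section $\xi$ of $\cO_M(-mQ)$ such that:
\begin{enumerate}
\item $\ord_W(\xi)\geq0$ for every prime divisor $W\subset Y'$ through $y'$; and
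\item $v(\xi)\leq cmA$.
\end{enumerate}
\end{definition}

The notion depends on $(Y,y,v)$. If $\sigma$ is a regular section of $\cO_M(mQ)$, then $\sigma\xi$ is a
regular function at $y'$. We first record the formal properties.

\begin{lemma}\label{lem:formal}
\leavevmode
\begin{enumerate}
\item If $Q_j$ is $c_j$-tame and $a_j\in\qq_{\geq0}$, then $\sum a_jQ_j$ is $(\sum a_jc_j)$-tame.
\item If $Q+Q'$ is $c$-tame and $Q'$ is the class of an effective $\qq$-divisor, then $Q$ is
$(c+C\mu(Q'))$-tame.
\item Suppose that $\xi$ satisfies the definition, except that for $W\in\mathcal W$ we only have
$\ord_W(\xi)\geq-c'm$, with $c'\geq0$. Then $Q$ is $(c+Cc')$-tame.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), multiply suitable powers of the sections. For (2), multiply $\xi$ by a nonzero section of $mQ'$ on
$F$, and use \eqref{eq:skoda} and Lemma~\ref{lem:compare}. For (3), let $\Theta$ be the sum of $B_Y$ and the
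pull-back of $\Delta$ to $Y$. It is $\qq$-Cartier, and $\ord_W(\Theta)\geq1/C$ for $W\in\mathcal W$. Multiply a
power of $\xi$ by a local equation at $y$ of a suitable multiple of $\Theta$, and use Lemma~\ref{lem:compare}.
\end{proof}

The following count of sections is the one behind the volume bound of \cite{HQZ25}.

\begin{proposition}\label{prop:volume}
For every $c>0$ there is a $c_1>0$, independent of $(Y,y,v)$, with the following property. If there is a
$c$-tame class $Q$ with $\vol(Q)\geq1$ and $\mu(Q)\leq c$, then $A^n\vol_Y(v)\geq c_1$.
\end{proposition}

\begin{proof}
Fix an ample Cartier divisor $H_S$ on $S$. For sufficiently divisible $m$, put
\[
U_m=H^0(F,mQ)\otimes H^0(S,mH_S)\subset H^0(M,mQ+mH_S).
\]
Then $\dim U_m\geq m^n/C$ for large $m$. At any point of $M=F\times\widetilde S$, we can choose bases of the two
factors whose initial forms are linearly independent. The products of these initial forms are again
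independent. So a nonzero $\sigma\in U_m$ has multiplicity at most $(c+C)m$ everywhere. By \eqref{eq:skoda} and
Lemma~\ref{lem:compare}, $v(\sigma)\leq C(c+1)mA$.

Take $\xi$ in degree $m$, and trivialize $H_S$ near the image of $y$. Since $Y'$ is normal,
$\sigma\mapsto\sigma\xi$ embeds $U_m$ in $\cO_{Y',y'}$. Every nonzero element of the image has value at most
$C(c+1)mA$ under $v$. Hence $\vol_{Y'}(v)\geq (C(c+1)A)^{-n}$, and we conclude by \eqref{eq:cover}.
\end{proof}

We now give three sources of tame classes.

\begin{lemma}\label{lem:K}
The class $K_F$ is $C$-tame.
\end{lemma}

\begin{proof}
Let $\theta$ generate $\cO_Y(mK_Y)$ near $y$, and regard it as a rational $m$-canonical form on $M$. Then
$\xi=\omega^m/\theta$ is a rational section of $\cO_M(-mK_F)$. If the center of a divisorial valuation $w$ on $Y$
contains $y$, then $mA_Y(w)=mA_M(w)+w(\theta)$. Thus
\[
\tfrac1m\,w(\xi)=w(\omega)+A_M(w)-A_Y(w).
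\]
For $w=v$, this is at most $CA$. For $w=\ord_W$, where $W\subset Y'$ passes through $y'$, the number $A_Y(w)$ is
the ramification index of $W$. The right-hand side then does not depend on $Y$, and it vanishes if
$W\notin\mathcal W$. Apply Lemma~\ref{lem:formal}(3).
\end{proof}

In the next two lemmas, the divisor $G$ may have arbitrarily large degree in the direction of the base. We remove
that contribution by dividing its equation by a general coefficient.

\begin{lemma}\label{lem:first}
Let $G$ be an effective $\qq$-divisor on $Y$ and put $P=r(G)$. Then $P$ is $\bigl(C\mu(P)+v(G)/A\bigr)$-tame. In
particular, $r(B)$ is $C$-tame, and if $H$ is an ample $\qq$-divisor on $Y$, then $r(H)$ is $C\mu(r(H))$-tame.
\end{lemma}

\begin{proof}
Take $m$ sufficiently divisible, and let $\gamma$ be a local equation of $mG$ at $y$. The divisor induced by $mG$ on
$F_k$ is defined by a section
\[
s=\sum_j b_j\sigma_j\in H^0(F,mP)\otimes k,
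\]
where the $\sigma_j$ form a basis of $H^0(F,mP)$ and $b_j\in k$. For a valuation $w$ of $\cc(M)$, put
$c_w=\min_jw(b_j)$. Clearly $c_w\leq w(s)$. Let $b$ be a general $\cc$-linear combination of the $b_j$. Then
$w(b)\geq c_w$ for all $w$, with equality for $w=v$. The rational section
\[
\xi=\gamma b/s
\]
of $\cO_M(-mP)$ therefore satisfies $v(\xi)\leq m\,v(G)$.

Let $W\subset Y'$ be a prime divisor through $y'$ and put $w=\ord_W$. Suppose first that $W$ is a divisor on $M$. If
it dominates $\widetilde S$, then $w(\gamma)=w(s)$ and $w(b)=0$. If not, it equals $F\times Z$ for a prime divisor
$Z\subset\widetilde S$, and $w(s)=c_w$. In both cases $w(\xi)\geq0$.

Suppose now that $W$ is exceptional over $M$, so that $W\in\mathcal W$. By Lemma~\ref{lem:formal}(3), it suffices to
prove that
\begin{equation}\label{eq:content}
w(s)-c_w\leq Cm\mu(P).
\end{equation}
Let $R$ be the valuation ring of $w|_k$, with residue field $\kappa$. It is either $k$ or the local ring of a prime
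divisor on a smooth model of $k$. Divide $s$ by a coefficient $b_j$ of least value. We get a regular section on
$F\times\Spec R$ whose restriction to $F_\kappa$ is nonzero.

That restriction has multiplicity at most $m\mu(P)$ at every point. Indeed, the locus in $|mP|\times F$ where the
multiplicity exceeds this bound is closed and has no complex points, so it stays empty over $\kappa$. Now
\eqref{eq:skoda} bounds $w(s)-c_w$ by $m\mu(P)$ times the log discrepancy of $W$ over $F\times\Spec R$. This log
discrepancy depends only on $W$, and $\mathcal W$ is finite. This proves \eqref{eq:content}.

For the last assertions, take $G=B_Y$, or take $G\sim_\qq H$ not passing through $y$.
\end{proof}

\begin{lemma}\label{lem:second}
Let $\varphi\colon F\to\pp^1$ be a contraction with fiber class $f$. There is an integer $C_\varphi>0$, independent of
$(Y,y,v)$, with the following property. Let $H$ be an ample $\qq$-divisor on $Y$ such that $P=r(H)$ satisfies
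$P\cdot f=1$. If $\tau\in\qq$ and the class $P-\tau f$ contains no effective $\qq$-divisor, then
$P-(\tau+C_\varphi)f$ is $C C_\varphi$-tame.
\end{lemma}

\begin{proof}
Choose an effective $G\sim_\qq H$ not passing through $y$. For sufficiently divisible $m$, let $L=\cO_F(mP)$, and let
$s\in H^0(F,L)\otimes k$ define the divisor induced by $mG$. Write
\[
\varphi_*L=\bigoplus_j\cO_{\pp^1}(a_j).
\]
By hypothesis, $a_j<m\tau$ for all $j$. Let $s_j\in H^0(\pp^1,\cO(a_j))\otimes k$ be the components of $s$, and put
$c_w=\min_jw(s_j)$. Again $c_w\leq w(s)$.

Choose general sections $\lambda_j\in H^0(\pp^1,\cO(m\tau-a_j))$ and put $b=\sum\lambda_js_j$. Then $w(b)\geq c_w$ for
all $w$. Equality holds for $w=v$, because the bundles $\cO(m\tau-a_j)$ are globally generated. Hence $b/s$ is a
rational section of $\cO_M(m\tau f-mP)$ with $v(b/s)\leq0$.

Let $W\subset Y'$ be a prime divisor through $y'$, and put $w=\ord_W$ and $T=\pp^1\times\widetilde S$. If $w$ is trivial
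on $\cc(T)$, then $W$ is a curve on $F_k$. It is not a component of the divisor of $s$, since $y\notin G$. So $w(b/s)=0$.

Otherwise $w|_{\cc(T)}$ is divisorial. Let $R$ be its valuation ring and $\varpi$ a uniformizer. Consider the flat
projective $R$-curve
\[
\mathcal C=F\times_{\pp^1}\Spec R .
\]
Its generic fiber is smooth and geometrically connected, with function field $\cc(M)$. By flat base change,
$H^0(\mathcal C,L)=\varphi_*L\otimes R$. Hence $c_w/w(\varpi)$ is the largest integer $e$ for which $\varpi^{-e}s$ is
regular on $\mathcal C$.

Let $\mathcal W'$ consist of $\mathcal W$ and of the finitely many prime divisors of $X'$ whose center on $\pp^1$ is a
critical value of $\varphi$. If $W\notin\mathcal W'$, then $\mathcal C$ is smooth over $R$ and $W$ is its special fiber.
So $w(s)=c_w$ and $w(b/s)\geq0$.

\medskip\noindent\textit{Claim:} There is an integer $C'>0$, independent of $(Y,y,v)$, $H$, and $m$, such that
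$w(s)-c_w\leq C'm$ for $W\in\mathcal W'$.

\begin{proof}[Proof of the Claim]
Since $\mathcal W'$ is finite, the bound may depend on $W$. Fix a regular projective model
$\widetilde{\mathcal C}\to\mathcal C$ on which $W$ is a component of the special fiber. Let $G_h$ and $V$ be the
horizontal and vertical parts of the divisor of $s$ on $\widetilde{\mathcal C}$.

Both $L$ and $G_h$ have nonnegative degree on each component of the special fiber, and total degree $m$. So $V$ has degree
between $-m$ and $m$ on each component. By Zariski's lemma, there is an integer $e$ such that
$V-e\operatorname{div}(\varpi)$ is effective with coefficients $O(m)$. Thus $\varpi^{-e}s$ is regular on
$\widetilde{\mathcal C}$, and $w(s)\leq e\,w(\varpi)+O(m)$.

The map $\widetilde{\mathcal C}\to\mathcal C$ is an isomorphism on generic fibers. Hence a fixed power $\varpi^{e_0}$
multiplies the direct image of $\cO_{\widetilde{\mathcal C}}$ into $\cO_{\mathcal C}$. It follows that
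$c_w\geq(e-e_0)w(\varpi)$, which proves the Claim.
\end{proof}

Fix a nonzero section $\sigma\in H^0(\pp^1,\cO(d))$, with $d\geq1$, that vanishes at the critical values of $\varphi$. Put
$C_\varphi=dC'$ and $\xi=\sigma^{C'm}b/s$. This is a rational section of $\cO_M(m(\tau+C_\varphi)f-mP)$. For $W$ through
$y'$, we have $\ord_W(\xi)\geq0$ if $W\notin\mathcal W$, and $\ord_W(\xi)\geq-C'm$ if $W\in\mathcal W$. By
\eqref{eq:skoda} and Lemma~\ref{lem:compare}, $v(\xi)\leq CC_\varphi mA$, where $C$ may depend on $\varphi$.
Lemma~\ref{lem:formal}(3) completes the proof.
\end{proof}

\section{Termination in relative dimension two}\label{sec:termination}

This section combines the preceding results. We first state the criterion to which they lead.

\begin{proposition}\label{prop:criterion}
In the setting of Theorem~\ref{thm:main}, fix $c>0$. Only finitely many $X_i$ admit a rational class $Q\in N^1(F)$ such
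that $\vol(Q)\geq1$, $\mu(Q)\leq c$, and $Q$ is $c$-tame for every choice of $y\in X_i$ and $v$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:volume} and Theorem~\ref{thm:XZ}, the Cartier indices of all Weil divisors on such models are
uniformly bounded. Apply Proposition~\ref{prop:index}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We argue in three steps. In each, we obtain a contradiction to Proposition~\ref{prop:criterion}.

\medskip\noindent\textit{Step 1: There is a cusp $D$ such that, for every $\epsilon>0$, we have
$\mathcal N_i\subset\cH_\epsilon(D)$ for all large $i$.}

Fix $\epsilon>0$. Suppose that, for infinitely many $i$, some class $P'\in\mathcal N_i$ lies in no horoball of size
$2\epsilon$. If $P$ is close enough to $P'$, then $P-\frac34P'$ is big and $|P|\leq\frac32|P'|$. So $P$ lies in no horoball
of size $\epsilon$. We may take $P=r(H)$ for an ample $\qq$-divisor $H$ on $X_i$, and rescale so that $1\leq|P|\leq2$.

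Proposition~\ref{prop:thick} gives an integer $t$, independent of $i$, such that $Q=K_F+tP$ has volume at least one and
$\mu(P)$ and $\mu(Q)$ are bounded. By Lemmas~\ref{lem:K} and~\ref{lem:first}, the class $Q$ is $C$-tame. This contradicts
Proposition~\ref{prop:criterion}.

Thus $\mathcal N_i$ is covered by horoballs of size $\epsilon$ for all large $i$. The horoballs of size $\epsilon_0$ are
relatively open and pairwise disjoint by Lemma~\ref{lem:disjoint}. Since $\bigcup_{i\geq i_0}\mathcal N_i$ is connected, it
lies in a single $\cH_{\epsilon_0}(D)$ for large $i_0$. By disjointness, the same $D$ works for every smaller $\epsilon$.

In particular, every limit of normalized classes $P_i\in r(\Nef(X_i/S))$ is nef and orthogonal to $D$. By the Hodge index
theorem, it is a multiple of $D$. This is the asserted convergence.

\medskip\noindent\textit{Step 2: The class $D$ is not semiample, and $K_F\cdot D=0$.}

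Suppose that $D$ is semiample. Since $F$ is regular, $D$ defines a contraction $\varphi\colon F\to\pp^1$. Its fiber class $f$ is
a positive multiple of $D$. Constants may now depend on $\varphi$.

Choose an ample $\qq$-divisor on $X_i$ whose image $P$ satisfies $P\cdot f=1$. By Step 1, $|P|\to\infty$ as $i\to\infty$. By
Lemma~\ref{lem:cusp}(1), we have $P^2\geq3$ for large $i$. Put
\[
t=\frac{P^2-1}{2}\geq1,\qquad Q=P-tf .
\]
Then $Q^2=Q\cdot f=1$, so $Q$ is big and $\vol(Q)\geq1$. Lemma~\ref{lem:cusp}(2) gives an integer $c$, independent of $i$, with
\[
\mu(Q)<c\qquad\text{and}\qquad\mu(P)\leq ct .
\]

By Lemma~\ref{lem:first}, the class $P=tf+Q$ is $Ct$-tame. By Lemma~\ref{lem:formal}(2), the class $tf$ is $Ct$-tame, after
increasing $C$. Hence $f$ is $C$-tame.

The class $P-(t+c)f=Q-cf$ contains no effective divisor, because $\mu(Q)<c$. So Lemma~\ref{lem:second} shows that
$Q-(c+C_\varphi)f$ is $C$-tame. Adding $(c+C_\varphi)f$, we find that $Q$ is $C$-tame. This holds for all large $i$ and
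contradicts Proposition~\ref{prop:criterion}.

Therefore $D$ is not semiample. Since $K_F\cdot D\leq0$, Lemma~\ref{lem:semiample} gives $K_F\cdot D=0$.

\medskip\noindent\textit{Step 3: We have $r(B)\cdot D=0$.}

Suppose that $r(B)\cdot D>0$. Choose an integer $\lambda>0$ with $(r(B)+\lambda D)^2>1$. By Step 1, there are ample
$\qq$-divisors on the $X_i$ whose images $P_i$ converge to $D$. For large $i$, the classes $Q_i=r(B)+\lambda P_i$ have volume at
least one. The $P_i$ and $Q_i$ form a bounded set, so $\mu(P_i)$ and $\mu(Q_i)$ are bounded. By Lemma~\ref{lem:first}, each
$Q_i$ is $C$-tame. This again contradicts Proposition~\ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We show that the divisor $D$ of Theorem~\ref{thm:main} cannot exist.

In case (1), Castelnuovo's criterion gives $\kappa(F)\geq0$. The curves contracted by the map to the minimal model $F_{\min}$ lie
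in the support of an effective $\qq$-divisor equivalent to $K_F$. Since $K_F\cdot D=0$, the divisor $D$ is pulled back from
$F_{\min}$. By the Hodge index theorem, $\kappa(F)\neq2$. If $\kappa(F)=1$, then $D$ is proportional to the semiample class
$K_{F_{\min}}$. If $\kappa(F)=0$, then $F_{\min}$ is a K3 or Enriques surface, on which every nef Cartier divisor is semiample.

In case (2), let $E\in|-K_F|$ be the strict transform of the cubic. Since $D\cdot E=0$ and the points are torsion, $\cO_E(mD)$ is
trivial for some $m>0$. We have $H^2(F,mD-E)=H^0(F,-mD)^\vee=0$. Hence $H^1(F,mD)$ surjects onto $H^1(E,\cO_E)\neq0$. As
$\chi(mD)=1$ and $h^2(mD)=0$, we get $h^0(mD)\geq2$. So $D$ is semiample by Lemma~\ref{lem:semiample}.

In case (3), note that $D$ is nef and the classes $r(B_j)$ are effective. Thus $r(B)\cdot D=0$ forces $r(B_j)\cdot D=0$ for every
$j$.
\end{proof}

\section{Addendum: The remaining case}\label{sec:addendum}

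This section describes the classes that Theorem~\ref{thm:main} does not exclude. By Corollary~\ref{cor:main}(1), they occur only
on rational surfaces. Riemann--Roch and Lemma~\ref{lem:semiample} then give $h^0(mD)=1$ for all $m>0$. So $D$ is the class of a
rigid effective divisor of arithmetic genus one. The simplest example is $D=-K_F$ on the blow-up of $\pp^2$ at nine very general
points.

For such a cusp there is no fibration to which Lemma~\ref{lem:second} could be applied, and our argument gives no bound on the
Cartier indices. We know of no infinite sequence of flips converging to such a class, and Conjecture~\ref{conj} predicts that there
is none. By Theorem~\ref{thm:main}, excluding it would complete the proof of termination for all projective $\qq$-factorial klt
pairs with rational boundary that are modelled on a regular surface.

\end{document}
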